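\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Self-similar turbulent bursts in the $k$--$\eps$ model with unequal diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compactly supported self-similar solutions, or bursts, of the $k$--$\eps$ model for a layer of turbulence spreading into a fluid at rest. The problem depends on the ratio $r$ of the two diffusivities and on a dissipation constant $\gamma$. Bursts are explicit when $r=1$ and $\gamma>3/2$, and Hulshof continued them to $r$ near $1$. We give a non-perturbative construction. It yields bursts for all $\gamma>3/2$ when $r\le 6/5$, for all $r<2$ when $\gamma\ge 9/2$, and in an explicit intermediate region containing the standard constants $r=1.3$, $\gamma=1.92$. For these constants every burst has width proportional to $t^\theta$ with $0.3043<\theta<0.3086$. We also prove that $r<2$ is necessary, and that the natural conditions $r<2$ and $\gamma>3/2$ do not together guarantee a single-humped burst. The proofs combine trapping regions, integral identities and a fixed point argument.
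\end{abstract}

\section{Introduction}

The $k$--$\eps$ model~\cite{LS} is among the most widely used closures for turbulent flow. One of its basic problems is the turbulent burst, in which a layer of turbulence spreads into quiescent fluid while it decays. The turbulent energy $k(x,t)$ and its dissipation rate $\eps(x,t)$ then satisfy
\begin{equation}\label{KE}
k_t=\alpha\Big(\frac{k^2}{\eps}k_x\Big)_x-\eps,\qquad
\eps_t=\beta\Big(\frac{k^2}{\eps}\eps_x\Big)_x-\gamma\frac{\eps^2}{k},
\end{equation}
with positive constants $\alpha,\beta,\gamma$. After rescaling $x$, only $\gamma$ and $r:=\alpha/\beta$ remain. In engineering notation $r=\sigma_\eps/\sigma_k$ and $\gamma=C_{\eps2}$, and the standard values are $r=1.3$ and $\gamma=1.92$.

The layer is expected to become self-similar, with width proportional to $t^\theta$. Dimensional analysis does not determine $\theta$, which is the eigenvalue of a nonlinear free boundary problem. For $r=1$ and $\gamma>3/2$ there is an explicit solution, due to Barenblatt and his collaborators~\cite{BGL}, and Bertsch, Dal Passo and Kersner~\cite{BDK} showed that it describes the large time behavior of~\eqref{KE}. The case $r=1$ is special because $\eps/k$ can be taken independent of $x$, which reduces~\eqref{KE} to a porous medium equation.

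For $r\neq1$ this reduction is lost. Hulshof~\cite{H} wrote the profile equations as a four-dimensional quadratic system and proved that the explicit solution is a transversal saddle connection. It therefore persists for $r$ close to $1$. To our knowledge this is the only existence result with $r\neq1$, and it leaves open whether the model with its standard constants has a self-similar burst at all.

We prove that it does. More generally, we construct bursts for every $r<1$ and $\gamma>3/2$, and for every $r\in(1,2)$ once $\gamma$ also exceeds an explicit function of $r$ that is at most $9/2$. We then show that the limits $r=2$ and $\gamma=3/2$ are sharp, and that bursts of the expected shape fail to exist near the corner where these limits meet.

Our unknowns are the two diffusive fluxes, each divided by the corresponding transport term. We confine them to a polygon by truncation and solve the truncated problem with the Schauder--Tychonoff theorem. The main work is to show that the truncation is never active. When $r>1$ this rests on an integral inequality for the distribution of $\eps/k$ across the layer. The bounds on $\theta$ come from a family of trapping half-planes.

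Section~\ref{sec:results} contains the statements and a short account of related work. The existence theorems are proved in Section~\ref{sec:exist}, and the necessary conditions and bounds on $\theta$ in Section~\ref{sec:nec}. Section~\ref{sec:disc} lists what remains open.

\section{Main Results}\label{sec:results}

We look for solutions of~\eqref{KE} of the form
\[
k=\alpha^{-1}\theta^2\,t^{2\theta-2}f(\eta),\qquad \eps=\alpha^{-1}\theta^3\,t^{2\theta-3}g(\eta),\qquad \eta=x/t^{\theta},\qquad\theta>0 .
\]
Set $D=f^2/g$, $z=g/f$, $a=2/\theta-3$ and $b=3/\theta-3$. Then~\eqref{KE} becomes
\begin{equation}\label{profile}
(Df'+\eta f)'=(z-a)f,\qquad (r^{-1}Dg'+\eta g)'=(\gamma z-b)g,\qquad 2b-3a=3 .
\end{equation}
A \emph{burst} is an exponent $\theta>0$ together with even, continuous functions $f,g$ such that, for some finite $\eta_0>0$:
\begin{enumerate}
\item[(i)] $f$ and $g$ are positive, of class $C^2$ and solve~\eqref{profile} on $(-\eta_0,\eta_0)$, and they vanish elsewhere;
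\item[(ii)] the fluxes $Df'$ and $Dg'$ tend to $0$ as $\eta\to\eta_0$.
\end{enumerate}
Condition (ii) makes $(k,\eps)$ a weak solution across the edge of the layer. A burst is \emph{single-humped} if $f$ is nonincreasing on $[0,\eta_0]$. The scaling $(f,g)\mapsto L^2(f,g)(\cdot/L)$ maps bursts to bursts. The explicit burst for $r=1$ and $\gamma>3/2$ has $D=(\eta_0^2-\eta^2)/2$, $z\equiv a$, and exponent
\[
\theta_0=\frac{2\gamma-3}{3(\gamma-1)} .
\]

\subsection*{Existence}

When $\eps$ diffuses faster than $k$, the condition $\gamma>3/2$ is enough.

\begin{thm}\label{thm:small}
If $0<r<1$ and $\gamma>3/2$, then there is a burst. On $[0,\eta_0)$ its profiles $f$, $g$ and $D$ are strictly decreasing and $z$ is nondecreasing.
\end{thm}

For the opposite case, define
\[
\Gamma(r)=\frac{2r-1}{3r}\Big(r-1+\sqrt{(r-1)^2+3}\Big)^2,\qquad 1\le r\le2 .
\]

\begin{thm}\label{thm:large}
If $1<r<2$, $\gamma>3/2$ and $\gamma\ge\Gamma(r)$, then there is a burst. On $[0,\eta_0)$ its profiles $f$, $g$ and $D$ are strictly decreasing and $z$ is nonincreasing.
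\end{thm}

The function $\Gamma$ is increasing, with $\Gamma(6/5)<1.47$, $\Gamma(1.3)<1.74$ and $\Gamma(2)=9/2$. In particular, Theorem~\ref{thm:large} applies to the standard constants.

\subsection*{Necessary conditions and the exponent}

The next result concerns all bursts, whether or not they arise from our construction.

\begin{thm}\label{thm:nec}
Every burst has the following properties.
\begin{enumerate}
\item[(1)] We have $r<2$. Moreover, there are $A,B>0$ such that $f\sim A(\eta_0-\eta)^{1/(2-r)}$ and $g\sim B(\eta_0-\eta)^{r/(2-r)}$ as $\eta\uparrow\eta_0$.
\item[(2)] If the burst is single-humped and $r\gamma\ge1$, then $\gamma>3/2$.
\item[(3)] If $r\ne1$ and $\gamma>3/2$, then $\theta_0<\theta<2/3$. If in addition $1/\gamma\le r\le\gamma$, then
\[
\theta<\frac{2\gamma-3}{3(\gamma-1)-c_*},\qquad\text{where}\quad c_*=\frac12\Big(\gamma-1-\sqrt{(\gamma-r)(\gamma-1/r)}\Big).
\]
\end{enumerate}
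\end{thm}

Two sharp criteria follow. For $\gamma\ge9/2$, a burst exists if and only if $r<2$. For $1/\gamma\le r\le6/5$, a single-humped burst exists if and only if $\gamma>3/2$.

Part (3) shows that any difference between the diffusivities increases the exponent. For the standard constants $c_*<0.0377$, so that $0.3043<\theta<0.3086$.

One might now guess that $r<2$ and $\gamma>3/2$ always suffice for a single-humped burst. This is false, so the hypothesis $\gamma\geq\Gamma(r)$ in Theorem~\ref{thm:large} cannot simply be dropped.

\begin{thm}\label{thm:corner}
There is $\eps_0>0$ such that no single-humped burst exists when $|r-2|<\eps_0$ and $|\gamma-3/2|<\eps_0$.
\end{thm}

\subsection*{Related work}

For the one-equation model, in which the turbulent length scale is tied to the width of the layer, the self-similar burst was studied by Hastings and Peletier~\cite{HP}, who proved existence and uniqueness, and by Kamin and V\'azquez~\cite{KV}. Symmetry reductions of~\eqref{KE} are given in~\cite{BCGM}. The restriction $r<2$ and the edge exponents in Theorem~\ref{thm:nec}(1) are those of the local power-law analysis of Cazalbou, Spalart and Bradshaw~\cite{CSB}; here they are derived with no ansatz at the edge. The use of a four-dimensional first order system goes back to~\cite{H}. Bounding a nonlinear eigenvalue through trapping boundaries and integral identities is a technique from the study of wave speeds; see Bramburger and Henderson~\cite{BH} for its use on a coupled system. The only outside results needed below are standard facts about ODEs and the Arzel\`a--Ascoli and Schauder--Tychonoff theorems.

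\section{Proof of Theorems~\ref{thm:small} and~\ref{thm:large}}\label{sec:exist}

We first rewrite~\eqref{profile} as a first order system. Let $f,g$ be positive $C^1$ functions on $[0,\eta_0)$ and let $a,b$ be constants; we do not yet assume~\eqref{profile}. Define $P,Q,Y$ and a new variable $\tau$ by
\[
Df'=-\eta Pf,\qquad Dg'=-r\eta Qg,\qquad Y=\frac{\eta^2}{D},\qquad \tau=\int_0^\eta\frac{s\dd s}{D(s)} .
\]
Thus $f_\tau=-Pf$ and $g_\tau=-rQg$. Define also
\begin{equation}\label{UV}
U=\frac1{\eta f}\int_0^\eta(z-a)f,\qquad V=\frac1{\eta g}\int_0^\eta(\gamma z-b)g ,
\end{equation}
so that $U(0)=z(0)-a$ and $V(0)=\gamma z(0)-b$. A dot denotes $\eta\,\mathrm{d}/\mathrm{d}\eta=Y\,\mathrm{d}/\mathrm{d}\tau$. Differentiation gives
\begin{equation}\label{sys}
\begin{aligned}
\dot U&=(YP-1)U+z-a, &\qquad \dot Y&=Y\big(2+Y(2P-rQ)\big),\\
\dot V&=(rYQ-1)V+\gamma z-b, &\dot z&=zY(P-rQ).
\end{aligned}
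\end{equation}
For even profiles, the differential equations in~\eqref{profile} say exactly that
\begin{equation}\label{closure}
P=1-U,\qquad Q=1-V .
\end{equation}
The conditions at the edge then give
\begin{equation}\label{means}
a=\frac{\int_0^{\eta_0}zf}{\int_0^{\eta_0}f},\qquad b=\gamma\,\frac{\int_0^{\eta_0}z^2f}{\int_0^{\eta_0}zf}.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{means} implies that $b\ge\gamma a$, with equality only if $z$ is constant. Throughout we write $\delta=r-1$ and $\Pi=YP$.

In \S\ref{sub:trunc} we solve a truncated form of~\eqref{closure}. The truncation is removed for $r<1$ in \S\ref{sub:small} and for $r>1$ in \S\ref{sub:large}.

\subsection{A truncated problem}\label{sub:trunc}

We begin with bounds on $U$ and $V$ that will be used in both this section and the next.

\begin{lem}\label{lem:edge}
Suppose that~\eqref{means} holds and that $P\ge1/2$ and $Q\ge0$ on $[\eta,\eta_0)$, where $\eta>0$. Then, at $\eta$,
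\[
-\frac{f}{\eta^2}\le U\le\frac{a(\eta_0-\eta)}{\eta},\qquad
-\frac{2\gamma f}{\eta^2}\le V\le\min\Big\{\frac{b(\eta_0-\eta)}{\eta},\frac{bD}{\eta^2}\Big\}.
\]
\end{lem}

\begin{proof}
By~\eqref{means}, $\eta fU=\int_\eta^{\eta_0}(af-g)$ and $\eta gV=\int_\eta^{\eta_0}(bg-\gamma zg)$. The bounds involving $\eta_0-\eta$ follow because $f$ and $g$ are nonincreasing. Next, $g\dd\eta=\eta^{-1}f^2\dd\tau$, $zg\dd\eta=\eta^{-1}fg\dd\tau$ and $f\le-2f_\tau$. Hence $\int_\eta^{\eta_0}g\le f^2/\eta$ and $\int_\eta^{\eta_0}zg\le2fg/\eta$, which give the other three bounds.
\end{proof}

For the rest of this section $\gamma>3/2$. Let $\cT$ be a compact convex set in the $(P,Q)$-plane on which $P\ge1/2$, $Q>0$ and $2P-rQ>0$. Let $\cX$ be the set of continuous maps $\tau\mapsto(P,Q)$ from $[0,\infty)$ to $\cT$, with the topology of locally uniform convergence. To each element of $\cX$ we attach the functions
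\[
\phi=e^{-\int_0^\tau P},\qquad\psi=e^{-r\int_0^\tau Q},\qquad D=\frac{\phi^2}{\psi},\qquad \eta=\Big(2\int_0^\tau D\Big)^{1/2},\qquad f=z_0\phi,\qquad g=z_0^2\psi,
\]
where $z_0>0$ is still to be chosen. These agree with the definitions above, and $z(0)=z_0$. Since $D$ decays exponentially, $\eta_0:=\lim_{\tau\to\infty}\eta$ is finite.

Define $a$ and $b$ by~\eqref{means}. Explicitly, $a=z_0I_1/I_0$ and $b=\gamma z_0I_2/I_1$, where
\[
I_0=\int_0^\infty\frac{\phi D}{\eta}\dd\tau,\qquad I_1=\int_0^\infty\frac{\phi^2}{\eta}\dd\tau,\qquad I_2=\int_0^\infty\frac{\phi\psi}{\eta}\dd\tau .
\]
Since $2b-3a\ge(2\gamma-3)a>0$, exactly one $z_0$ makes $2b-3a=3$, and we make this choice. Then
\begin{equation}\label{astar}
0<a\le a_*:=\frac{3}{2\gamma-3}.
\end{equation}
Finally, define $U,V$ by~\eqref{UV}. By Lemma~\ref{lem:edge} they tend to $0$ as $\tau\to\infty$.

\begin{lem}\label{lem:fp}
Let $\cR:\mathbb{R}^2\to\mathbb{R}^2$ be continuous, and suppose that $\cR(1-U,1-V)$ takes values in $\cT$ for every element of $\cX$. Then some element of $\cX$ satisfies $(P,Q)=\cR(1-U,1-V)$. If it also satisfies~\eqref{closure}, then it defines a burst with $f$, $g$ and $D$ strictly decreasing on $[0,\eta_0)$.
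\end{lem}

\begin{proof}
On $\cT$ the quantities $P$, $rQ$ and $2P-rQ$ lie between two positive constants. Hence, uniformly on $\cX$, the function $\eta$ is comparable to $\min\{\sqrt\tau,1\}$, and the integrands of the $I_j$ lie between two fixed positive integrable functions. It follows that $z_0$, $a$ and $b$ stay in a compact subset of $(0,\infty)$. By dominated convergence, these numbers and the values $U(\tau),V(\tau)$ depend continuously on the element of $\cX$.

As $\tau\to0$ we have $U=z_0-a+O(\tau)$ and $V=\gamma z_0-b+O(\tau)$, uniformly on $\cX$. On compact subintervals of $(0,\infty)$, \eqref{UV} and~\eqref{sys} bound $U,V$ and their $\tau$-derivatives uniformly. By the Arzel\`a--Ascoli theorem, $(P,Q)\mapsto\cR(1-U,1-V)$ is therefore a continuous map of the closed convex set $\cX$ into a compact subset of itself. The Schauder--Tychonoff theorem gives a fixed point.

If~\eqref{closure} holds, then $Df'+\eta f=\int_0^\eta(z-a)f$, and similarly for $g$. So the even extensions of $f$ and $g$ are $C^2$ and solve~\eqref{profile} with $\theta=2/(a+3)$. The functions $f,g$ and the fluxes $-\eta Pf$, $-r\eta Qg$ vanish at $\eta_0$. Monotonicity follows from the inequalities that hold on $\cT$.
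\end{proof}

In both cases the truncation will prevent $P-rQ$ from changing sign. It is measured by the function
\[
w=\frac{rV-U}{\delta},\qquad\text{which satisfies}\qquad (1-U)-r(1-V)=\delta(w-1).
\]

\begin{lem}\label{lem:comp}
Suppose that an element of $\cX$ satisfies $rQ=P$ wherever $w>1$. Then $w(0)\le1$, and every component of $\{w>1\}$ is an interval $(\eta_1,\eta_2)$ with $0<\eta_1<\eta_2<\eta_0$ and $\Pi(\eta_2)\le\Pi(\eta_1)$.
\end{lem}

\begin{proof}
On a component $z$ is constant, so~\eqref{sys} gives, for some constant $\omega$,
\[
\dot w=(\Pi-1)w+\omega,\qquad\text{that is,}\qquad(\eta fw)'=\omega f .
\]
Since $w\to0$ at the edge, the right endpoint satisfies $\eta_2<\eta_0$ and $w(\eta_2)=1$. If the left endpoint were $0$, then $\omega=w(0)\ge1$. As $f$ is strictly decreasing, we would get $w(\eta_2)=\omega\int_0^{\eta_2}f\big/\big(\eta_2f(\eta_2)\big)>1$, which is false. Thus $w(0)\le 1$, $\eta_1>0$ and $w(\eta_1)=1$. The inequalities $\dot w(\eta_1)\ge0\ge\dot w(\eta_2)$ now read $\Pi(\eta_1)\ge\Pi(\eta_2)$.
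\end{proof}

It remains to show that $\Pi$ increases on such intervals. To this end, set
\[
H=P+(2P-1)\Pi+1+a-z .
\]
On any open set where $P=1-U$, the system~\eqref{sys} gives
\begin{equation}\label{PPi}
\dot P=H-P(2+\Pi),\qquad\dot\Pi=Y\big(H+\Pi(P-rQ)\big).
\end{equation}

\subsection{The case $r<1$}\label{sub:small}

Here the sign of $H$ comes from a trapping argument: an orbit that enters $\{H\le0\}$ cannot reach the edge.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $M=(1+2a_*)^2$ and $\cT=\{1\le P\le M,\ 1\le Q\le P/r\}$. For every element of $\cX$ the function $z$ is nondecreasing. Each integrand in~\eqref{UV} then has total integral zero and changes sign at most once, from negative to positive. Hence $U,V\le0$, and Lemma~\ref{lem:fp} gives an element of $\cX$ with
\[
P=\min\{1-U,\,M\},\qquad Q=\min\{1-V,\,P/r\}.
\]

We first show that $1-U\le M$. By~\eqref{UV} and~\eqref{astar}, $-U\le a_*/\phi$. Thus $-\phi_\tau=P\phi\le1+a_*$, and so $\phi\ge1/2$ for $\tau\le\tau_1:=1/(2+2a_*)$. For such $\tau$ we have $1-U\le1+2a_*\le M$ and $D\ge\phi^2\ge1/4$. For $\tau\ge\tau_1$ it follows that $\eta^2\ge1/(4+4a_*)$. Since $f\le z_0\le a\le a_*$, Lemma~\ref{lem:edge} gives $1-U\le1+4a_*(1+a_*)=M$. Therefore $P=1-U$ everywhere, and~\eqref{PPi} holds on $(0,\eta_0)$.

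Next we show that $H>0$ on $(0,\eta_0)$. At a zero of $H$, \eqref{PPi} and~\eqref{sys} give
\begin{align*}
\dot H&=(1+2\Pi)\dot P+(2P-1)\dot\Pi-\dot z\\
&=-(1+2\Pi)P(2+\Pi)-Y(P-rQ)(P+1+a)<0 .
\end{align*}
So if $H\le0$ at one point, then $H\le0$ from there on. By~\eqref{PPi} this forces $P_\tau\le-P^2\le-1$ for all large $\tau$, contradicting $P\ge1$.

Consequently $\dot\Pi>0$ on $(0,\eta_0)$. Since $\delta<0$, we have $rQ=P$ where $w>1$, and $Q=1-V$ where $w\le1$. By Lemma~\ref{lem:comp} the set $\{w>1\}$ is empty. Hence~\eqref{closure} holds, and Lemma~\ref{lem:fp} completes the proof.
\end{proof}

\subsection{The case $1<r<2$}\label{sub:large}

Now $z$ decreases, and $H$ is positive provided that $P\geq 1/2$ and $z-a$ is not too large. We therefore take $\cT$ to be the triangle
\[
\cT=\{P\le1,\quad rQ\ge P,\quad 1-Q\ge\lambda(1-P)\},\qquad\lambda=2-1/r .
\]
Its vertices are $(P,rQ)=(1,r)$, $(1,1)$ and $(\frac12,\frac12)$, so it meets the requirements of \S\ref{sub:trunc}. The task is to prove that $V\ge\lambda U$. Let
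\[
m=\frac1{\delta+\sqrt{\delta^2+3}}\in\Big(\frac13,\frac1{\sqrt3}\Big),\qquad\Theta=3m^2=1-2\delta m .
\]
Then $\Gamma(r)=\lambda/\Theta$. The following lemma says that most of the energy beyond a given point lies where $z$ has not yet fallen far.

\begin{lem}\label{lem:tail}
For every element of $\cX$ and every $\eta_1\in(0,\eta_0)$, with $z_1=z(\eta_1)$,
\[
\int_{\eta_1}^{\eta_0}(z_1-z)(z-\Theta z_1)\,f\dd\eta\ge0 .
\]
\end{lem}

\begin{proof}
We use a verification function, as in optimal control. For $\zeta\in[0,1]$ let
\[
\Lambda(\zeta)=\max\big\{m(1-\zeta)^2,\ (1-\zeta)(\Theta-\zeta)\big\}.
\]
The second expression is the larger one exactly when $\zeta<\zeta_1:=m(3m-1)/(1-m)$. We claim that, for $(P,Q)\in\cT$ and $\zeta\neq\zeta_1$,
\begin{equation}\label{HJ}
E:=(1-\zeta)(\zeta-\Theta)+(3P-rQ)\Lambda+(rQ-P)\zeta\Lambda'\ge0 .
\end{equation}
As $E$ is affine in $(P,Q)$, it suffices to check the vertices. At the two vertices with $rQ=P$ we have $3P-rQ\ge1$, and~\eqref{HJ} follows from the definition of $\Lambda$.

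At the remaining vertex, $3P-rQ=2-\delta$ and $rQ-P=\delta$. For $\zeta>\zeta_1$,
\[
E=m(1-\zeta)^2(2-\delta-3m)\ge0,
\]
because $\delta+3m=\sqrt{\delta^2+3}\le2$. For $\zeta<\zeta_1$,
\[
\frac{E}{(1-\zeta)(\Theta-\zeta)}=1-\delta-\delta\Big(\frac{\zeta}{1-\zeta}+\frac{\zeta}{\Theta-\zeta}\Big).
\]
The right side decreases in $\zeta$. We have $\zeta_1/(1-\zeta_1)=(3m-1)/(2\delta)$ and $\Theta-\zeta_1=m(1-\zeta_1)$, so its value at $\zeta_1$ is $1-\delta-(3m-1)(1+m)/(2m)=0$. This proves~\eqref{HJ}.

Now put $\zeta=z/z_1$ and $h=fD/\eta$ for $\eta\ge\eta_1$. Then
\[
f\dd\eta=h\dd\tau,\qquad h_\tau=-(3P-rQ+1/Y)h,\qquad\zeta_\tau=-(rQ-P)\zeta .
\]
The function $h\Lambda(\zeta)$ is locally Lipschitz in $\tau$, and~\eqref{HJ} gives
\[
\big(h\Lambda(\zeta)\big)_\tau\le(1-\zeta)(\zeta-\Theta)h\quad\text{almost everywhere.}
\]
This includes the set where $\zeta=\zeta_1$, since $rQ=P$ almost everywhere on it. Finally, $h\Lambda(\zeta)$ vanishes at $\eta_1$, where $\zeta=1$, and as $\tau\to\infty$. Integration proves the lemma.
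\end{proof}

We convert this into the required comparison of $U$ and $V$.

\begin{lem}\label{lem:ratio}
Every element of $\cX$ satisfies $U\ge0$ and $V\ge\gamma\Theta U$.
\end{lem}

\begin{proof}
Fix $\eta_1\in(0,\eta_0)$, and let $\mu$ be the probability measure on $(0,\eta_0)$ proportional to $f\dd\eta$. Double integrals below are taken over $(0,\eta_1)\times(\eta_1,\eta_0)$ with respect to $\mu\otimes\mu$. We write $s$ for the value of $z$ in the first variable and keep $z$ for its value in the second, so that $s\ge z_1\ge z$. By~\eqref{means},
\[
F:=\int_0^{\eta_1}(z-a)\dd\mu=\iint(s-z)\ge0,\qquad
G:=\int_0^{\eta_1}(\gamma z-b)z\dd\mu=\frac\gamma a\iint sz(s-z).
\]
At $\eta_1$ the pair $(U,V)$ is a positive multiple of $(z_1F,G)$. We must therefore show that $G\ge\gamma\Theta z_1F$.

The identity
\[
(1-\Theta)z_1(z-\Theta z_1)=(z_1-z)(z-\Theta z_1)+(z-\Theta z_1)^2
\]
and Lemma~\ref{lem:tail} give $\int_{\eta_1}^{\eta_0}(z-\Theta z_1)\dd\mu\ge0$. Using Lemma~\ref{lem:tail} once more, we get $\int_{\eta_1}^{\eta_0}(s-z)(z-\Theta z_1)\dd\mu\ge0$ for every $s\ge z_1$. Hence
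\[
G\ge\frac{\gamma\Theta z_1}{a}\iint s(s-z).
\]
Since $\int_{\eta_1}^{\eta_0}(a-z)\dd\mu=F$, we also have
\[
\iint s(s-z)-aF=\iint(s-a)(s-z)=\iint(s-a)^2+F^2\ge0 .
\]
These two inequalities give the claim at $\eta_1$. The case $\eta=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Since $\gamma\ge\Gamma(r)$, Lemma~\ref{lem:ratio} gives $V\ge\lambda U\ge0$ for every element of $\cX$. The pair $(P,Q)$ defined by
\begin{equation}\label{truncA}
P=\max\{1-U,\,1/2\},\qquad Q=\max\{1-V,\,P/r\}
\end{equation}
then lies in $\cT$. Indeed, $V\ge\lambda(1-P)$, and $1-P/r\ge\lambda(1-P)$ because $P\ge1/2$. By Lemma~\ref{lem:fp}, some element of $\cX$ satisfies~\eqref{truncA}.

From $V\ge\lambda U$ we get $w\ge2U$. Where $w\le1$, we thus have $U\le1/2$ and $r(1-V)\ge1-U$, so~\eqref{closure} holds. Where $w>1$, we have $r(1-V)<1-U\le P$, so $rQ=P$. Hence Lemma~\ref{lem:comp} applies. In particular, since $z$ is nonincreasing,
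\[
z-a\le z_0-a=U(0)\le\tfrac12w(0)\le\tfrac12 .
\]
Together with $P\ge1/2$, this gives $H\ge1$.

Consider a component of $\{w>1\}$. On it $\Pi=\max\{Y(1-U),Y/2\}$ is locally Lipschitz. Where $U<1/2$, \eqref{PPi} gives $\dot\Pi=YH>0$. Almost everywhere on the rest of the component, $\dot\Pi=\dot Y/2>0$. So $\Pi$ is strictly increasing there, contradicting Lemma~\ref{lem:comp}. Thus $\{w>1\}$ is empty, \eqref{closure} holds everywhere, and Lemma~\ref{lem:fp} gives the burst.
\end{proof}

\section{Proof of Theorems~\ref{thm:nec} and~\ref{thm:corner}}\label{sec:nec}

In this section $(\theta,f,g)$ is an arbitrary burst, so \eqref{sys} and~\eqref{closure} hold. Letting $\eta\to\eta_0$ in $\eta fU=Df'+\eta f$ and $\eta gV=r^{-1}Dg'+\eta g$ shows that the integrals in~\eqref{means} are finite and that~\eqref{means} holds. In particular $a,b>0$. We write
\[
c=b-\gamma a\ge0,\qquad\kappa=r\gamma-1 .
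\]
We describe the edge in \S\ref{sub:edge}, bound $c$ and hence $\theta$ in \S\ref{sub:exp}, and treat the corner in \S\ref{sub:corner}.

\subsection{The edge of the layer}\label{sub:edge}

The following lemma contains Theorem~\ref{thm:nec}(1).

\begin{lem}\label{lem:front}
As $\eta\uparrow\eta_0$ we have $\tau\to\infty$ and $U,V,D\to0$. Moreover $r<2$, and the asymptotics of Theorem~\ref{thm:nec}(1) hold.
\end{lem}

\begin{proof}
Suppose that $f'(\eta)\ge0$ at a point with $a(\eta_0-\eta)<\eta$. Then $f$ attains its maximum over $[\eta,\eta_0]$ at a critical point $\eta_1<\eta_0$. There $U=1$, so
\[
\eta_1f(\eta_1)=\int_{\eta_1}^{\eta_0}(a-z)f\le a(\eta_0-\eta_1)f(\eta_1),
\]
which is impossible. Hence $f$ decreases near $\eta_0$, and there $U\le a(\eta_0-\eta)/\eta$. The same argument applies to $g$ and $V$, with $b$ in place of $a$. Thus $P,Q\ge1/2$ near $\eta_0$, and Lemma~\ref{lem:edge} gives $U,V\to0$.

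Since $f_\tau=-Pf$ with $P\to1$ and $f\to0$, we have $\tau\to\infty$ and $\int_0^\infty f\dd\tau<\infty$. Also $\int_0^\infty D\dd\tau=\eta_0^2/2<\infty$. By Lemma~\ref{lem:edge}, for large $\tau$ and some constant $C_0$,
\[
-(\log D)_\tau=2-r+rV-2U\le2-r+C_0(D+f).
\]
If $r\ge2$, this bounds $D$ away from zero, contradicting its integrability. So $r<2$.

It follows that $f$, $D$ and $\eta_0-\eta$ decay exponentially in $\tau$, and by Lemma~\ref{lem:edge} so do $U$ and $V$. Therefore $e^\tau f$, $e^{r\tau}g$ and $e^{(2-r)\tau}(\eta_0-\eta)$ have finite positive limits, which gives the asymptotics.
\end{proof}

\subsection{Bounds on the exponent}\label{sub:exp}

Let $S=V-\gamma U$. This combination removes $z$ from~\eqref{sys}:
\begin{equation}\label{S}
\dot S=Y\mathcal{G}(U,V)-S-c,\qquad\mathcal{G}(U,V)=rV(1-V)-\gamma U(1-U).
\end{equation}
On the line $S=-C$ the function $\mathcal G$ equals
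\[
\mathcal{G}_C(U)=-\gamma\kappa U^2+\gamma(\delta+2rC)U-rC(1+C).
\]
When $\mathcal G_C\le0$ and $c\ge C$, the half-plane $S\le-C$ traps the orbit away from the edge. This gives the next lemma.

\begin{lem}\label{lem:trap}
If $C>0$ and $\mathcal{G}_C(U(\eta))\le0$ for all $\eta\in[0,\eta_0)$, then $c<C$.
\end{lem}

\begin{proof}
Let $N=\eta(S+C)$. By~\eqref{S},
\[
N'=Y\mathcal{G}_C(U)+C-c+\ell N,\qquad\ell=\frac{r\eta}{D}\,(1-V-\gamma U+C),
\]
and $\ell$ is continuous on $[0,\eta_0)$. If $c\ge C$, then $N'\le\ell N$ and $N(0)=0$, so $N\le0$. But Lemma~\ref{lem:front} gives $N\to C\eta_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}(2) and (3)]
For (2), take $C=\gamma$. Since $P\ge0$ and $\kappa\ge0$, we have $\mathcal{G}_\gamma(U)=-\gamma P(1+r+\kappa P)\le0$. Hence $c<\gamma$. On the other hand, $2b-3a=3$ gives $c-\gamma=(3/2-\gamma)(1+a)$. So $\gamma>3/2$.

For (3), the definitions of $a$ and $b$ give
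\begin{equation}\label{theta}
\theta\big(3(\gamma-1)-c\big)=2\gamma-3 .
\end{equation}
If $c=0$, then $z$ is constant, so $P=rQ$, and Lemma~\ref{lem:front} gives $r=1$. Thus $c>0$, and~\eqref{theta} yields $\theta>\theta_0$. The bound $\theta<2/3$ is the inequality $a>0$.

Now let $1/\gamma\le r\le\gamma$. The discriminant of the quadratic $\mathcal{G}_C$ is
\[
\gamma r\big(4C^2-4(\gamma-1)C+\gamma\delta^2/r\big).
\]
Since $(\gamma-1)^2-\gamma\delta^2/r=(\gamma-r)(\gamma-1/r)$, it vanishes at $C=c_*$, and $0<c_*\le(\gamma-1)/2$. If $\kappa>0$, it follows that $\mathcal{G}_{c_*}\le0$ on $\mathbb{R}$. If $\kappa=0$, the linear coefficient vanishes and $\mathcal G_{c_*}$ is a negative constant. Lemma~\ref{lem:trap} gives $c<c_*$, and~\eqref{theta} gives the upper bound.
\end{proof}

\subsection{Nonexistence near the corner}\label{sub:corner}

Suppose that Theorem~\ref{thm:corner} fails. Then there is a sequence of single-humped bursts with $r\to2$ and $\gamma\to3/2$. We omit the index of the sequence. We may assume that $r,\gamma>1$, and $r<2$ by Lemma~\ref{lem:front}. The contradiction will come from two incompatible estimates for $\max z$.

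Since $P(0)\ge0$, we have $z(0)\le1+a$. Since $r>1$, we have $z\to0$ at the edge, so $z$ attains its maximum. If it does so at some $\eta>0$, then $P=rQ$ and $rV-U=\delta$ there, and
\[
0\ge\dot P-r\dot Q=(\Pi-1)\delta+\kappa z-rb+a .
\]
As $\Pi\ge0$, we conclude that
\begin{equation}\label{zmax}
\max z\le\max\big\{1+a,\ (rb-a+\delta)/\kappa\big\}.
\end{equation}
To use this we need to know that $a$ is large.

\begin{lem}\label{lem:alarge}
Along the sequence, $a\to\infty$.
\end{lem}

\begin{proof}
We first show that no burst in the sequence has a point $\eta_1\in(0,\eta_0)$ at which
\begin{equation}\label{Omega}
Q>1,\qquad Q>P,\qquad\gamma z<b .
\end{equation}
While these inequalities hold, $z$ decreases, and $\eta gV$ is negative and decreasing. So the first and third cannot be the first to fail. At a first point with $P=Q$ we would have
\[
\dot Q-\dot P=\delta YQ(Q-1)+b-a-(\gamma-1)z>c/\gamma\geq0,
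\]
which is impossible. Thus~\eqref{Omega} would persist up to the edge, contradicting $\eta gV\to0$.

Suppose now that $a$ is bounded along a subsequence. Rescale so that $D(0)=1$, and pass to a further subsequence on which $a$ and $z(0)$ converge. The functions $p=\eta P$, $q=\eta Q$, $D$ and $z$ solve
\[
p'=\frac{p(p-\eta)}{D}+1+a-z,\quad q'=\frac{rq(q-\eta)}{D}+1+b-\gamma z,\quad D'=rq-2p,\quad z'=\frac{z(p-rq)}{D},
\]
with initial data $(0,0,1,z(0))$. This system is regular at $\eta=0$. So the solutions converge on a fixed interval $[0,\eta_1]$, on which $D\ge1/2$. By Lemma~\ref{lem:front}, $\eta_1<\eta_0$ for all late terms of the subsequence.

The limit has $r=2$, $\gamma=3/2$ and $b=\gamma(1+a)$. Hence
\[
P(0)=1+a-z(0)\ge0,\qquad Q(0)=1+\gamma P(0),\qquad b-\gamma z(0)=\gamma P(0).
\]
If $P(0)>0$, then~\eqref{Omega} holds for all small $\eta$. If $P(0)=0$, then $Q(0)=1$ and $z(0)>0$, so $z$ is strictly decreasing near $0$. Then $\gamma z<b$ for small $\eta>0$, and $V<0$ there by~\eqref{UV}. So~\eqref{Omega} again holds for small $\eta>0$. In both cases it holds at some point for a burst in the sequence, which we have excluded.
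\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Put $Z=z/a$ and $X=a/Y$. By Lemma~\ref{lem:alarge}, $b/a\to3/2$, and~\eqref{zmax} gives
\begin{equation}\label{Zmax}
\limsup\,(\max Z)\le1 .
\end{equation}
In the variable $\tau$, with $P=1-U$ and $Q=1-V$, the system~\eqref{sys} reads
\begin{equation}\label{sysX}
\begin{aligned}
U_\tau&=(P-X/a)U-X(1-Z), &\qquad X_\tau&=-X(2-r+rV-2U+2X/a),\\
V_\tau&=(rQ-X/a)V-X(b/a-\gamma Z), &Z_\tau&=Z(P-rQ).
\end{aligned}
\end{equation}
For each burst, all four unknowns tend to $0$ as $\tau\to\infty$, while $X\to\infty$ as $\tau\to0$. Fix a small $\sigma>0$, and let $\tau_*$ be the largest $\tau$ at which $\max\{|U|,|V|,X,Z\}=\sigma$.

Let $h=fD/\eta$ and $\tilde h=f^2/\eta$. By~\eqref{UV} and~\eqref{means},
\[
\frac UX=\frac1h\int_\tau^\infty(1-Z)h\dd\tau,\qquad\frac VX=\frac1{\tilde h}\int_\tau^\infty\Big(\frac ba-\gamma Z\Big)\tilde h\dd\tau .
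\]
On $[\tau_*,\infty)$ the logarithmic decay rates of $h$ and $\tilde h$ are
\[
3P-rQ+X/a=1+O(\sigma)+o(1),\qquad 2P+X/a=2+O(\sigma)+o(1),
\]
where $o(1)$ refers to the sequence and is uniform in $\tau$. Hence $U/X=1+O(\sigma)+o(1)$ and $V/X=3/4+O(\sigma)+o(1)$ there. For $\sigma$ small and all late terms of the sequence, we obtain
\[
|U|,|V|\le2X\quad\text{and}\quad X_\tau\ge X\big(X/4-(2-r)\big)\qquad\text{on }[\tau_*,\infty).
\]
Since $X\to0$ as $\tau\to\infty$, the second inequality forces $X\le4(2-r)$ on $[\tau_*,\infty)$. Thus $U,V,X$ tend to $0$ at $\tau_*$ along the sequence. Eventually the maximum defining $\tau_*$ is attained by $Z$, so $(U,V,X,Z)(\tau_*)\to(0,0,0,\sigma)$.

The polynomial vector fields in~\eqref{sysX} converge along the sequence. The solution of the limiting system with these data is $U=V=X=0$, $Z=\sigma e^{-(\tau-\tau_*)}$. Apply continuous dependence backward over a time interval of length $L=\log(2/\sigma)$. Since $X$ stays bounded on this interval, we have $\tau_*>L$. Moreover $Z(\tau_*-L)\to2$. This contradicts~\eqref{Zmax}.
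\end{proof}

\section{Discussion}\label{sec:disc}

We have constructed self-similar bursts of the $k$--$\eps$ model far from the case of equal diffusivities, including for the standard constants, where the growth exponent is determined to within $1.5\%$. The existence question has a sharp answer when $\gamma\ge9/2$ and, among single-humped bursts, when $1/\gamma\le r\le6/5$.

Our results do not give the whole existence region. The set where $3/2<\gamma<\Gamma(r)$ and $r<2$ contains the parameters of Theorem~\ref{thm:corner} that satisfy the two necessary conditions, and we do not know where in this set single-humped bursts cease to exist. We do not expect $\Gamma$ to be optimal, since Lemma~\ref{lem:tail} allows every path in the triangle and not only solutions. We have also not decided whether bursts exist with $\gamma\le3/2$ when $r\gamma<1$.

Uniqueness up to scaling is not proved here, although Theorem~\ref{thm:nec}(3) confines all possible exponents to a short interval when $c_*$ is small. It also remains to determine whether these bursts attract solutions of~\eqref{KE}, as the explicit burst does when $r=1$. Finally, it would be interesting to treat wakes and jets, where shear production need not preserve the monotonicity of $\eps/k$ on which our construction relies.

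\end{document}
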